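\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{Def}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\hh}{\mathsf{h}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Sig}{\operatorname{Sig}}

\begin{document}
\title{The Volterra signature determines the path}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the iterated integrals of a signal against the singular kernel $(t-s)^{-\gamma}$, read at a single terminal time and with no time coordinate adjoined. We show that they determine the signal together with its parametrization. For deterministic signals of H\"older exponent above $(1+\gamma)/2$, the signature indexed by rooted trees is a complete invariant up to one explicit dilation. For a fractional Brownian motion in dimension at least two with $\gamma<2H-1$, the signature indexed by words already determines almost every sample path. Reconstruction from trees is also obtained for the It\^o signature of Brownian motion, and in dimension at least three for fractional Brownian motion whenever $\gamma<H$ and $2H-\gamma>1/2$. The main tools are a positivity property of the second level, and a representation of the Volterra signature as the expected classical signature of a path sampled along a stable subordinator.
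\end{abstract}

\maketitle

\section{Introduction}

A system whose response to an input fades like a power of the elapsed time is described by a Volterra equation
\begin{equation}\label{eq:volterra}
y_t=y_0+\sum_{i=1}^m\int_0^t (t-s)^{-\gamma}f_i(y_s)\,dx^i_s,\qquad t\in[0,T],
\end{equation}
with $0<\gamma<1$. In applications such as rough volatility \cite{BFGMS}, the signal $x$ is a sample path of an irregular process. Harang and Tindel \cite{HT} based a pathwise theory of \eqref{eq:volterra} on the iterated integrals
\begin{equation}\label{eq:linear}
\bz^{i_1\dots i_n}_t=\int_{0<t_1<\dots<t_n<t}(t-t_n)^{-\gamma}\prod_{j=1}^{n-1}(t_{j+1}-t_j)^{-\gamma}\,dx^{i_1}_{t_1}\cdots dx^{i_n}_{t_n}.
\end{equation}
We call their values at $t=T$ the \emph{linear Volterra signature} of $x$. Nonlinear equations also involve integrals of products, which are indexed by rooted trees \cite{HTW2,BK}; see \cite{CHPP} for related stochastic Taylor expansions. We call the values of all these integrals at $t=T$ the \emph{full Volterra signature}. Harang, Tindel and Wang \cite{HTW3} constructed the first two levels for a fractional Brownian motion (fBm) with $H>1/2$ and $\gamma<2H-1$, and for a Brownian motion with $\gamma<1/2$.

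Once a signature has been constructed, the basic question is how much of the signal it retains. For $\gamma=0$ the answer is classical. Extending work of Chen \cite{Chen}, Hambly and Lyons \cite{HL} proved that the signature of a rectifiable path determines it up to reparametrization and insertion of tree-like pieces. Boedihardjo, Geng, Lyons and Yang \cite{BGLY} extended this to weakly geometric rough paths. Le Jan and Qian \cite{LQ} reconstructed Brownian paths from their signatures, and Boedihardjo and Geng \cite{BG} treated fBm.

These results rest on the group structure given by Chen's relation and on the shuffle product. Neither is available when $\gamma>0$. To our knowledge, the closest result for Volterra signatures is that of Hager, Harang, Pelizzari and Tindel \cite{HHPT}, who obtain injectivity after augmenting the signal. If time is one of the coordinates, the signature contains the moments $\int_0^T(T-t)^{n(1-\gamma)-1}dx_t$, and these determine $x$. Without such a coordinate two problems remain.
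\begin{description}
\item[Deterministic uniqueness] Which signals have the same Volterra signature? What replaces reparametrization and tree-like equivalence?
\item[Probabilistic reconstruction] Can the processes of \cite{HTW3}, and rougher ones, be recovered from their Volterra signatures?
\end{description}

We address both problems. Our contribution has three parts.
\begin{enumerate}[wide,labelindent=0pt,label=(\roman*)]
\item Let two signals be $\alpha$-H\"older with $\alpha>(1+\gamma)/2$, and discard any initial interval on which they are constant. They have the same full signature if and only if $\tilde x_{ct}=c^\gamma x_t$ for some $c>0$ (Theorem~\ref{thm:det}). Thus the reparametrization group shrinks to one parameter, and tree-like paths disappear. The exponent $(1+\gamma)/2$ is the threshold below which the signature is no longer defined by smooth approximation (Proposition~\ref{prop:sharp}).
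\item Let $B$ be an fBm in dimension $m\ge2$, with $H>1/2$ and $\gamma<2H-1$ as in \cite{HTW3}. Then the linear signature alone determines $B$ almost surely (Theorem~\ref{thm:fbm}).
\item The full It\^o signature of a Brownian motion determines it, for all $m\geq1$ and $\gamma<1/2$ (Theorem~\ref{thm:bm}). For $m\ge3$, an fBm is determined by tree coordinates that need no renormalization, whenever $\gamma<H$ and $2H-\gamma>1/2$ (Theorem~\ref{thm:rough}). This allows every $H>1/4$.
\end{enumerate}

Result (i) comes from the observation that the second level of the signature is a positive definite quadratic form. A Harnack estimate then lets us read time off the signature. For (ii), we show that the linear Volterra signature is the \emph{expected} classical signature of a random path, obtained by sampling the noise along a stable subordinator. This restores the shuffle product and gives access to the theorems of \cite{BGLY} and of Chevyrev and Lyons \cite{CL}.

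Section~\ref{sec:prelim} defines the signatures and collects preliminary results. Section~\ref{sec:det} is devoted to (i), and Section~\ref{sec:fbm} to (ii). Section~\ref{sec:rough} proves (iii) and ends with the questions that we leave open.

\section{Preliminary results}\label{sec:prelim}

\begin{notation}
We set $\nu=1-\gamma$ and $k(t)=t^{-\gamma}$ for $t>0$. The $\theta$-H\"older seminorm is $\|\cdot\|_\theta$, and $\|g\|_{C^\theta}=\|g\|_\infty+\|g\|_\theta$. Deterministic signals start at $0$ and are extended by $0$ to negative times. Their H\"older exponent $\alpha$ satisfies
\begin{equation}\label{eq:alpha}
\frac{1+\gamma}{2}<\alpha<1,\qquad\text{and we put}\qquad \rho=\alpha-\gamma .
\end{equation}
Thus $\alpha+\rho>1$ and $2\rho>\nu$. Smooth or piecewise linear approximations of a signal converge in $C^{\alpha'}$ for all $\alpha'<\alpha$. Since \eqref{eq:alpha} is an open condition, this suffices for all our limiting arguments.
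\end{notation}

For a scalar signal $X$ we set
\[
JX(t)=\int_0^t k(t-s)\,dX_s:=\gamma\int_0^\infty (X_t-X_{t-u})\,u^{-1-\gamma}\,du .
\]
Abel's formula $X_t=\frac{\sin\pi\gamma}{\pi}\int_0^t(t-s)^{\gamma-1}JX(s)\,ds$ inverts $J$; see \cite{SKM}. For $x\in C^\alpha([0,T];\R^m)$ and $g\in C^\rho$ we define
\[
\cI^i g=J\Big(\int_0^\cdot g\,dx^i\Big),
\]
where the inner integral is a Young integral.

\begin{lemma}\label{lem:young}
We have $\|\cI^ig\|_{C^\rho}\le C\|x\|_\alpha\|g\|_{C^\rho}$. Moreover
\begin{equation}\label{eq:decay}
\lim_{n\to\infty}\ \max_{i_1,\dots,i_n}\|\cI^{i_n}\cdots\cI^{i_1}1\|_\infty^{1/n}=0 .
\end{equation}
\end{lemma}

\begin{proof}
Young's estimate gives $\|\int g\,dx^i\|_\alpha\le C\|x\|_\alpha\|g\|_{C^\rho}$. The first claim then follows from
\[
|JX(t)-JX(t')|\le 2\gamma\|X\|_\alpha\int_0^\infty (u\wedge|t-t'|)^\alpha u^{-1-\gamma}du=C\|X\|_\alpha|t-t'|^\rho .
\]

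Cut $[0,T]$ into consecutive intervals $A_1,\dots,A_N$ of length $\delta$. Write $\cI^i=\sum_l\cI^i_l$, where $\cI^i_l$ integrates over $A_l$ only. These operators are bounded uniformly in $\delta$. A function $h$ in the range of $\cI^j_l$ vanishes up to the left endpoint of $A_l$. Hence $\cI^i_{l'}h=0$ for $l'<l$, and Young's estimate gives $\|\cI^i_lh\|_{C^\rho}\le C\delta^\rho\|h\|_{C^\rho}$.

A product of $n$ operators is therefore a sum over at most $(n+1)^N$ monotone sequences of intervals, each with at least $n-N$ repetitions. Its norm is at most $(n+1)^NC^n\delta^{\rho(n-N)}$ when $\delta\le1$. Letting $n\to\infty$ and then $\delta\to0$ gives \eqref{eq:decay}.
\end{proof}

\begin{Def}\label{def:sig}
Let $\mathcal P$ be the algebra of formal expressions built from $1$ by linear combinations, products, and linear symbols $I^1,\dots,I^m$. It is the polynomial algebra over rooted trees with vertices labeled by $\{1,\dots,m\}$. To $P\in\mathcal P$ we associate the function $P^x\in C^\rho([0,T])$ obtained by interpreting $I^i$ as $\cI^i$.

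The \emph{full Volterra signature} of $x$ is $(P^x_T)_{P\in\mathcal P}$. The \emph{linear Volterra signature} is the subfamily $\bz^{i_1\dots i_n}_T=(\cI^{i_n}\cdots\cI^{i_1}1)_T$.
\end{Def}

In the notation of \cite{HTW3}, the linear signature is $(\bz^{n,T}_{T0})_{n\geq1}$. We write $\Sig(y)$ for the classical signature of a path $y$, that is, the family \eqref{eq:linear} with $\gamma=0$ at the terminal time. We use two known results about it.

\begin{theorem}\label{thm:known}
Consider paths starting at $0$ and of class $C^\theta$, with $\theta>1/2$.
\begin{enumerate}[wide,labelindent=0pt,label=\emph{(\roman*)}]
\item \emph{\cite{BGLY}} Call $y$ reduced if $r\mapsto\Sig(y|_{[0,r]})$ is injective. Two reduced paths with the same signature differ by an increasing homeomorphism of their time intervals.
\item \emph{\cite[Proposition 6.1]{CL}} Let $Y,\tilde Y$ be random paths such that $\E\Sig^v(Y)=\E\Sig^v(\tilde Y)$ for all words $v$. If $\max_{|v|=n}|\E\Sig^v(Y)|^{1/n}\to0$, then $\Sig(Y)$ and $\Sig(\tilde Y)$ have the same law.
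\end{enumerate}
\end{theorem}

We say that a random variable $F$ \emph{determines} $G$ if, on some event of probability one, two outcomes with the same value of $F$ have the same value of $G$. All our spaces are standard Borel. By the Lusin--Souslin theorem, this property is then equivalent to $G$ being almost surely a Borel function of $F$. In particular it is stable under limits in probability.

The next lemma is the usual covering argument for polarity of points. A similar strategy was applied to Brownian signatures in \cite{BGLQ}.

\begin{lemma}\label{lem:polar}
Let $D\subset\R^2$ be compact and let $G:D\to\R^N$ be an almost surely $\theta$-H\"older Gaussian field. Suppose that the covariance matrix of $G(d)$ is invertible and continuous in $d$. If $N\theta>2$, then $G$ almost surely has no zero.
\end{lemma}

\begin{proof}
The variables $G(d)$ have uniformly bounded densities. On $\{\|G\|_\theta\le L\}$, a zero forces $|G|\le L\varepsilon^\theta$ at some point of an $\varepsilon$-net with $O(\varepsilon^{-2})$ points. This has probability $O(\varepsilon^{N\theta-2})$.
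\end{proof}

For a real continuous path $y$, let $N_\delta(y;r,r')$ be the largest number of non-overlapping subintervals of $[r,r']$ over each of which $y$ has an increment of modulus at least $\delta$. This count is invariant under reparametrization. The following subadditive argument is the one used for level crossings of fBm in \cite{DLMP}.

\begin{lemma}\label{lem:clock}
Let $U\not\equiv0$ be a real continuous process, self-similar of index $\hh\in(0,1)$, with stationary mixing increments. Assume that $\E\|U\|_{\theta,[0,1]}^{1/\theta}<\infty$ for some $\theta>0$. Then there is $c\in(0,\infty)$ such that, for all $r<r'$,
\[
\delta^{1/\hh}N_\delta(U;r,r')\longrightarrow c\,(r'-r)\quad\text{in probability as }\delta\to0 .
\]
\end{lemma}

\begin{proof}
As a function of the interval, $N_1$ is superadditive and $N_1+1$ is subadditive. Also $N_1(U;0,1)\le\|U\|_{\theta,[0,1]}^{1/\theta}$. Kingman's theorem gives $N_1(U;0,R)/R\to c$, where $c=\sup_n\E N_1(U;0,n)/n\in(0,\infty)$. Finally, $N_\delta(U;r,r')$ has the law of $N_1(U;0,(r'-r)\delta^{-1/\hh})$.
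\end{proof}

\section{A uniqueness theorem for Volterra signatures}\label{sec:det}

For a scalar signal $X\in C^\alpha$ we denote its second level by
\[
e[X]=J\Big(\int_0^\cdot z\,dX\Big),\qquad\text{where } z=JX .
\]
When $\gamma=0$ this is $X^2/2$. For $\gamma>0$ there is an additional positive term. It comes from the convexity identity for fractional derivatives, which is familiar from energy estimates such as \cite{Al}.

\begin{prop}\label{prop:energy}
With $c_\gamma=\nu\sin(\pi\nu)/\pi$, we have
\begin{equation}\label{eq:energy}
e[X]_t=\frac12z_t^2+\frac{c_\gamma}{2}\int_0^t k(t-s)\int_{-\infty}^s\frac{(z_s-z_r)^2}{(s-r)^{1+\nu}}\,dr\,ds .
\end{equation}
In particular $e[X]_t\ge0$, with equality if and only if $X=0$ on $[0,t]$.
\end{prop}

\begin{proof}
On smooth functions vanishing at negative times, convolution with $k$ is inverted by the Marchaud derivative
\[
Lf(s)=c_\gamma\int_{-\infty}^s\frac{f_s-f_r}{(s-r)^{1+\nu}}\,dr ;
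\]
see \cite{SKM}. If $X$ is smooth on $\R$, then $\dot X=Lz$. The identity $z_s(z_s-z_r)=\frac12(z_s^2-z_r^2)+\frac12(z_s-z_r)^2$ gives
\[
z_s\dot X_s=\frac12L(z^2)(s)+\frac{c_\gamma}{2}\int_{-\infty}^s\frac{(z_s-z_r)^2}{(s-r)^{1+\nu}}\,dr .
\]
Convolving with $k$ yields \eqref{eq:energy}. The general case follows by one-sided mollification, using Lemma~\ref{lem:young} and $2\rho>\nu$. If $e[X]_t=0$, then $z=0$ on $[0,t]$, and so $X=0$ there by Abel's formula.
\end{proof}

Positivity excludes cancellations, so that a short burst of activity is seen at later times as a multiple of $k$.

\begin{lemma}\label{lem:harnack}
Let $0<b<T$ and let $X\in C^\alpha$ be constant on $[b,T]$. There is $\kappa\ge0$, positive unless $X\equiv0$, such that
\begin{equation}\label{eq:harnack}
\kappa\,(1-b/t)^{\nu}\le t^\gamma\,e[X]_t\le\kappa\,(1-b/t)^{-\gamma},\qquad b<t\le T .
\end{equation}
\end{lemma}

\begin{proof}
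For $r<b<t$ we have the classical beta integral
\[
k(t-r)=\frac{\sin\pi\gamma}{\pi}\int_r^b\Big(\frac{t-b}{b-s}\Big)^{\nu}\frac{k(s-r)}{t-s}\,ds .
\]
Let $V\in C^\alpha$ be constant on $[b,T]$, and integrate against $dV_r$. By Fubini's theorem for piecewise linear $V$, and by approximation in general,
\[
JV(t)=\frac{\sin\pi\gamma}{\pi}\int_0^b\frac{(t-b)^\nu}{t-s}\,\frac{JV(s)}{(b-s)^{\nu}}\,ds .
\]
Take $V=\int z\,dX$, so that $JV=e[X]\ge0$. The first fraction in the integral lies between $(t-b)^\nu/t$ and $(t-b)^{-\gamma}$. This gives \eqref{eq:harnack} with $\kappa=\frac{\sin\pi\gamma}{\pi}\int_0^b(b-s)^{-\nu}e[X]_s\,ds$. If $X\not\equiv0$, then $e[X]_b>0$, and so $\kappa>0$ by continuity.
\end{proof}

Let $\Sigma(x)$ be the closed set of times in $[0,T]$ near which $x$ is not constant. For $g\in C^\rho$,
\begin{equation}\label{eq:support}
\int_0^\cdot g\,dx\equiv0\quad\Longleftrightarrow\quad g=0\text{ on }\Sigma(x).
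\end{equation}
For the direct implication, write $dx=g^{-1}d(\int g\,dx)$ near a point where $g\neq0$. For the converse, evaluate $g$ in the Riemann sums at points of $\Sigma(x)$ whenever possible.

We call $x$ \emph{active} if $0\in\Sigma(x)$. A nonconstant signal is an active one preceded by an idle interval, and this interval does not affect the signature. By Proposition~\ref{prop:energy}, only the zero signal has $\sum_i\bz^{ii}_T=0$. The next theorem therefore classifies all signals.

\begin{theorem}\label{thm:det}
Assume \eqref{eq:alpha}. Let $x\in C^\alpha([0,T];\R^m)$ and $\tilde x\in C^\alpha([0,\tilde T];\R^m)$ be active, and set $c=\tilde T/T$. Then $x$ and $\tilde x$ have the same full Volterra signature if and only if
\begin{equation}\label{eq:dilation}
\tilde x_{ct}=c^\gamma x_t\qquad\text{for all }t\in[0,T].
\end{equation}
\end{theorem}

\begin{proof}
Under \eqref{eq:dilation}, an induction gives $P^{\tilde x}_{ct}=P^x_t$. For the converse we may thus assume that $\tilde T=T$, and we must show that $\tilde x=x$. Objects attached to $\tilde x$ carry a tilde.

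Let $\mathcal B$ be the closure of $\{(P^x,P^{\tilde x}):P\in\mathcal P\}$ in $C^\rho\times C^\rho$. It is an algebra, and it is stable under $(\cI^i,\tilde\cI^i)$. It is also stable under composition with smooth functions of finitely many elements, because polynomials are dense in $C^1$ of a cube.

Write $t\sim\tilde t$ when $P^x_t=P^{\tilde x}_{\tilde t}$ for all $P$. In that case $g_t=\tilde g_{\tilde t}$ for all $(g,\tilde g)\in\mathcal B$. Our assumption is that $T\sim T$. Set
\[
E(g)=\sum_i\cI^i(g\,\cI^ig)=\sum_i e\Big[\int_0^\cdot g\,dx^i\Big].
\]
If $(g,\tilde g)\in\mathcal B$, then $(E(g),\tilde E(\tilde g))\in\mathcal B$. By Proposition~\ref{prop:energy} and \eqref{eq:support}, $E(g)_T=0$ if and only if $g$ vanishes on $\Sigma=\Sigma(x)$.

\smallskip\noindent
\emph{Step 1: Every $t\in\Sigma$ satisfies $t\sim\tilde t$ for some $\tilde t\in\tilde\Sigma$.}
Suppose not. By compactness, there are $P_1,\dots,P_n$ such that the point $(P^x_{j,t})_{j\le n}$ lies outside the compact set $\{(P^{\tilde x}_{j,s})_{j\le n}:s\in\tilde\Sigma\}$. Composing with a smooth bump function gives $(g,\tilde g)\in\mathcal B$ with $g_t=1$ and $\tilde g=0$ on $\tilde\Sigma$. Then $E(g)_T>0=\tilde E(\tilde g)_T$, which contradicts $T\sim T$. The same argument applies with $x$ and $\tilde x$ exchanged.

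\smallskip\noindent
\emph{Step 2: If $t\sim\tilde t$, then $t=\tilde t$.}
Put $q=E(1)$ and $\tilde q=\tilde E(1)$. Since both signals are active, these functions vanish at $0$ and are positive on $(0,T]$. Hence $t=0$ if and only if $\tilde t=0$, and we may assume that both are positive.

Fix $0<b<t\wedge\tilde t$ and let $\varepsilon=\min_{[b,T]}(q\wedge\tilde q)>0$. Choose a smooth $\chi$ with $\chi(0)=1$ and $\chi=0$ on $[\varepsilon,\infty)$. Set $(g,\tilde g)=(\chi(q),\chi(\tilde q))\in\mathcal B$. The signal $\int g\,dx$ is constant on $[b,T]$. It is not zero, because $g_0=1$ and $0\in\Sigma$. Summing \eqref{eq:harnack} over its coordinates gives
\[
1-\frac bt\le\Big(\frac tT\Big)^{\gamma}\frac{E(g)_t}{E(g)_T}\le\Big(1-\frac bt\Big)^{-1}.
\]
The same bounds hold for $\tilde x$ at $\tilde t$, and $E(g)_t/E(g)_T=\tilde E(\tilde g)_{\tilde t}/\tilde E(\tilde g)_T$. Letting $b\to0$ yields $t=\tilde t$.

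\smallskip\noindent
\emph{Step 3: Conclusion.}
By Steps 1 and 2, $\Sigma=\tilde\Sigma$ and $t\sim t$ for every $t\in\Sigma$. Hence $X=x^i-\tilde x^i$ satisfies $JX=0$ on $\Sigma$, and $\Sigma\supset\Sigma(X)$. By \eqref{eq:support} we get $e[X]\equiv0$. Proposition~\ref{prop:energy} then gives $X\equiv0$.
\end{proof}

\begin{cor}
Assume \eqref{eq:alpha}.
\begin{enumerate}[wide,labelindent=0pt,label=\emph{(\roman*)}]
\item Two active signals on $[0,T]$ are equal if they produce the same terminal value $y_T$ in every system \eqref{eq:volterra} with coefficients in $C_b^\infty$.
\item Let $\mathcal K\subset C^\alpha([0,T];\R^m)$ be a compact set of active signals. The maps $x\mapsto P^x_T$, $P\in\mathcal P$, are dense in $C(\mathcal K)$.
\end{enumerate}
\end{cor}

\begin{proof}
Each tree is a coordinate of the solution to a triangular system \eqref{eq:volterra} with polynomial coefficients. These coefficients can be cut off away from the two solutions, which gives (i). Claim (ii) is the Stone--Weierstrass theorem.
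\end{proof}

\begin{remark}\label{rem:kelvin}
Theorem~\ref{thm:det} is false for the linear signature. Take $m=1$, $T=2$ and $\dot x_t=w(2-t)$, where $w$ is smooth with support $[1/2,2]$. The $n$-th level is
\[
\int_{0<s_1<\dots<s_n}k(s_1)k(s_2-s_1)\cdots k(s_n-s_{n-1})\prod_jw(s_j)\,ds_j .
\]
The substitution $s_j\mapsto1/s_{n+1-j}$ shows that it is unchanged when $w$ is replaced by $s^{-2\nu}w(1/s)$.
\end{remark}

\section{Volterra signature driven by fractional Brownian motion}\label{sec:fbm}

We now show that the linear signature does suffice for an fBm in dimension $m\geq2$. Throughout this section $B$ is a two-sided $m$-dimensional fBm, and
\begin{equation}\label{eq:regime}
\tfrac12<H<1,\qquad 0<\gamma<2H-1 .
\end{equation}
Some $\alpha<H$ then satisfies \eqref{eq:alpha}, so Definition~\ref{def:sig} applies to almost every path of $B|_{[0,T]}$.

\subsection{Subordination preliminaries}
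Let $S$ be a stable subordinator, independent of $B$, with $\E e^{-\lambda S_r}=\exp(-r\lambda^\nu/\Gamma(\nu))$. We write $\E_S$ for the expectation over $S$ with $B$ frozen. The process $S$ is strictly increasing and self-similar of index $1/\nu$, and $S_1$ has all negative moments \cite{Ber}. Taking Laplace transforms gives
\begin{equation}\label{eq:potential}
\int_0^\infty r^j\,\PP(S_r\in ds)\,dr=c_j\,s^{(j+1)\nu-1}ds,\qquad c_0=1,\quad c_j>0 .
\end{equation}
In particular $k$ is the potential density of $S$. The passage time $\zeta=\inf\{r:S_r>T\}$ satisfies $\PP(\zeta>r)\le e^{T-r/\Gamma(\nu)}$.

Let $\hat B_s=B_T-B_{T-s}$. Let $\xi^n$ be the derivative of $\hat B*\varphi_n$, where $\varphi_n$ is a standard sequence of mollifiers, and set
\[
Y^n_r=\int_0^r\xi^n(S_u)\,du,\qquad \hh=\frac{H-\gamma}{1-\gamma}.
\]
Condition \eqref{eq:regime} says exactly that $\hh\in(1/2,1)$. We fix $\theta\in(1/2,\hh)$. The limit of $Y^n$ is a process in random scenery, of the kind introduced by Kesten and Spitzer \cite{KS}.

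\begin{lemma}\label{lem:Y}
For all finite $p$ and $R$, the sequence $Y^n$ converges in $L^p(\Omega;C^\theta([0,R]))$ to a process $Y$. Given $S$, the coordinates of $Y$ are independent centered Gaussian processes with
\begin{equation}\label{eq:cov}
\E[Y^i_rY^i_{r'}\mid S]=H(2H-1)\int_0^r\!\!\int_0^{r'}|S_u-S_v|^{2H-2}\,du\,dv .
\end{equation}
Moreover $Y^1$ satisfies the assumptions of Lemma~\ref{lem:clock} with index $\hh$.
\end{lemma}

\begin{proof}
Let $\mu$ be the image under $S$ of Lebesgue measure on $[r,r']$, and put $\mathcal E=\iint|s-s'|^{2H-2}\mu(ds)\mu(ds')$. Since $(2H-2)/\nu=2\hh-2>-1$, Minkowski's inequality gives
\[
\|\mathcal E\|_{L^p}\le\|S_1^{2H-2}\|_{L^p}\int_r^{r'}\!\!\int_r^{r'}|u-v|^{2\hh-2}du\,dv=C_p|r'-r|^{2\hh}.
\]
Given $S$, each coordinate of $Y^n_{r'}-Y^n_r$ is Gaussian with variance
\[
c_H\int|\hat\mu(\omega)|^2|\hat\varphi_n(\omega)|^2|\omega|^{1-2H}d\omega .
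\]
Without the factor $|\hat\varphi_n|^2\le1$, this expression equals $H(2H-1)\mathcal E$. Hence $\|Y^n_{r'}-Y^n_r\|_{L^p}\le C_p|r'-r|^\hh$, uniformly in $n$. By dominated convergence, $Y^n_r$ is Cauchy in $L^p$. Interpolation and Kolmogorov's criterion give the stated convergence, and \eqref{eq:cov} follows.

Self-similarity and stationarity of increments are read from \eqref{eq:cov}. For mixing, let $U$ be a finite vector of increments of $Y^1$ inside $[0,R]$, and let $U_l$ be its translate by $l>R$. Given $S$, the pair $(U,U_l)$ is Gaussian. The conditional covariance matrices of $U$ and $U_l$ are independent random variables. The cross-covariances are $O((S_l-S_R)^{2H-2})$, and so tend to $0$ almost surely. By dominated convergence, the characteristic function of $(U,U_l)$ factorizes in the limit $l\to\infty$.
\end{proof}

\subsection{The Volterra signature as an expected signature}
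For smooth signals, the first identity below is Kac's moment formula \cite{FP}.

\begin{prop}\label{prop:rep}
Almost surely, for every word,
\begin{equation}\label{eq:rep}
\bz^{i_n\dots i_1}_T=\E_S\big[\Sig^{i_1\dots i_n}(Y|_{[0,\zeta]})\big].
\end{equation}
In addition, for every integer $j$ with $p_j:=(j+1)\nu-1\ge1$,
\begin{equation}\label{eq:moments}
\E_S\int_0^\zeta r^j\,dY_r=c_j\int_0^Ts^{p_j}\,d\hat B_s .
\end{equation}
\end{prop}

\begin{proof}
Let $x^l$ be the signal on $[0,T]$ with $\dot x^l_t=\xi^l(T-t)$. By the Markov property of $S$ and \eqref{eq:potential} with $j=0$,
\begin{multline*}
\E_S\int_{0<u_1<\dots<u_n<\zeta}\prod_{a=1}^n\xi^{l,i_a}(S_{u_a})\,du_a\\
=\int_{0<s_1<\dots<s_n<T}k(s_1)\prod_{a=1}^{n-1}k(s_{a+1}-s_a)\prod_{a=1}^n\xi^{l,i_a}(s_a)\,ds_a .
\end{multline*}
After the substitution $t_a=T-s_a$, this is \eqref{eq:rep} for $x^l$ and $Y^l$. Likewise, \eqref{eq:potential} gives \eqref{eq:moments} for the mollified noise.

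Now let $l\to\infty$. We have $x^l\to B$ in $C^\alpha$ almost surely, so the Volterra signatures and the right side of \eqref{eq:moments} converge almost surely. Next,
\[
\|Y^l\|_{\theta,[0,\zeta]}\le\sum_{a\ge0}\one_{\{a\le\zeta\}}\|Y^l\|_{\theta,[a,a+1]} .
\]
By stationarity and the exponential tail of $\zeta$, the right side is bounded in every $L^p$, uniformly in $l$. Young's estimates now show that the variables under $\E_S$ converge in probability and are bounded in $L^2$. They therefore converge in $L^1$, and so do their conditional expectations given $B$.
\end{proof}

\subsection{Reconstruction of the sample paths}
We first invert the classical signature of $Y$, under the joint law of $(B,S)$.

\begin{prop}\label{prop:invY}
If $m\ge2$, then $\Sig(Y|_{[0,\zeta]})$ determines the pair $(\zeta,Y_{\cdot\wedge\zeta})$.
\end{prop}

\begin{proof}
\emph{Step 1: $Y$ is almost surely reduced.}
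For $0\le r<r'$ set
\[
G(r,r')=\Big(\int_r^{r'}(Y^1_u)^j\,dY^2_u\Big)_{j=0,1,2,3}.
\]
The integrals $\int_0^r(Y^1)^jdY^2$ are multiples of signature coordinates. It thus suffices to show that $G$ has no zero. The field $G$ is locally $\theta$-H\"older, and $4\theta>2$.

Given $(S,Y^1)$, the field $G$ is centered Gaussian. Passing to the limit in Riemann sums, \eqref{eq:cov} shows that the linear combination of its entries given by a polynomial $p$ of degree at most $3$ has variance
\[
H(2H-1)\int_r^{r'}\!\!\int_r^{r'}p(Y^1_u)\,p(Y^1_v)\,|S_u-S_v|^{2H-2}du\,dv .
\]
This is continuous in $(r,r')$. It is a multiple of the Riesz energy of the image under $S$ of the signed measure $p(Y^1_u)\one_{[r,r']}(u)\,du$. The Riesz kernel is strictly positive definite and $S$ is injective. So the variance vanishes only if $p(Y^1)=0$ on $[r,r']$.

By \eqref{eq:cov}, $Y^1$ is almost surely nonconstant on every interval, which forces $p=0$. We conclude by applying Lemma~\ref{lem:polar} conditionally on $(S,Y^1)$, on each of the sets $\{0\le r,\ r+1/n\le r'\le n\}$.

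\smallskip\noindent
\emph{Step 2: The parametrization.}
By Lemmas~\ref{lem:clock} and~\ref{lem:Y}, there is a sequence $\delta_n\to0$ such that almost surely
\begin{equation}\label{eq:clockY}
\delta_n^{1/\hh}N_{\delta_n}(Y^1;0,r)\longrightarrow cr
\end{equation}
for all rational $r$. By monotonicity this then holds for all $r$.

Consider two outcomes for which $Y$ is reduced, \eqref{eq:clockY} holds, and $\Sig(Y|_{[0,\zeta]})$ has the same value. By Theorem~\ref{thm:known}(i), the two paths differ by an increasing homeomorphism $\phi$. Since $N_\delta$ is invariant under reparametrization, \eqref{eq:clockY} gives $\phi(r)=r$.
\end{proof}

\begin{theorem}\label{thm:fbm}
Let $m\ge2$ and assume \eqref{eq:regime}. Then the linear Volterra signature $(\bz^v_T)_v$ of $B$ determines $(B_t)_{t\in[0,T]}$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:invY}, there is a Borel map $\Psi$ such that
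\[
(\zeta,Y_{\cdot\wedge\zeta})=\Psi\big(\Sig(Y|_{[0,\zeta]})\big)\quad\text{almost surely.}
\]
By Fubini's theorem, there is a set $\Omega_0$ of paths of $B$, of full measure, for which this identity holds for almost every $S$. We may assume that $B\in C^\alpha$ and that Proposition~\ref{prop:rep} holds on $\Omega_0$.

Take two paths in $\Omega_0$ with the same linear signature. By \eqref{eq:rep}, the two random signatures $\Sig(Y|_{[0,\zeta]})$ have the same expectation over $S$. By \eqref{eq:decay}, Theorem~\ref{thm:known}(ii) applies, so they have the same law. Applying $\Psi$, the two laws of $(\zeta,Y_{\cdot\wedge\zeta})$ agree.

Let $D$ be the difference of the two corresponding paths $\hat B$. Then \eqref{eq:moments} gives $\int_0^Ts^{p_j}dD_s=0$ for all large $j$. After an integration by parts,
\[
\int_0^Ts^{p_j-1}(D_T-D_s)\,ds=0\qquad\text{for all large }j .
\]
The exponents $p_j$ form an arithmetic progression of step $\nu$, and polynomials in $s^\nu$ are dense in $C([0,T])$. Hence $D$ is constant on $[0,T]$, and $D_0=0$.
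\end{proof}

\section{Volterra signature driven by Brownian motion and rougher signals}\label{sec:rough}

In this section $B$ is an fBm with any Hurst index $H\in(0,1)$, and $0<\gamma<H$.

\subsection{Analysis on the Wiener space}
The Wiener integral $B^i(f)$ has variance
\[
\|f\|^2_\cH=c_H\int|\hat f(\omega)|^2|\omega|^{1-2H}d\omega .
\]
We set $k_t(s)=k(t-s)\one_{[0,t)}(s)$, and we let $\bar k_t(s)=k(t-s)\one_{(-\infty,t)}(s)$. The Fourier transform of $\bar k_t-\bar k_{t'}$ has modulus $C|\omega|^{\gamma-1}|e^{i\omega(t-t')}-1|$. Therefore
\begin{equation}\label{eq:kbar}
\|\bar k_t-\bar k_{t'}\|_\cH=C|t-t'|^{H-\gamma}.
\end{equation}
It follows that $\bar z_t=B^i(\bar k_t-\bar k_0)$ is a multiple of an fBm of index $H-\gamma$. The first level is $z_t=B^i(k_t)=JB^i(t)$. For $t>0$, the difference $\bar z-z$ has the mean square derivative $-\gamma\int_{-\infty}^0(t-s)^{-1-\gamma}dB^i_s$. Consequently, on $[t_0,T]$ with $t_0>0$,
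\begin{equation}\label{eq:decomp}
\bar z-z\ \text{ is Lipschitz in $L^2(\Omega)$ and almost surely has finite variation.}
\end{equation}

The divergence of the Stratonovich correction for Brownian motion was noted in \cite{BFGMS,HTW3}. Proposition~\ref{prop:energy} shows that it occurs for every approximation, as soon as we leave the regime \eqref{eq:regime}.

\begin{prop}\label{prop:sharp}
Let $2H-1\le\gamma<H$. Almost surely, for every sequence of smooth signals $x^n$ converging uniformly to $B$ on $[0,T]$, we have $e[x^{n,1}]_T\to+\infty$.
\end{prop}

\begin{proof}
Suppose that $e[x^{n,1}]_T$ is bounded along a subsequence. By \eqref{eq:energy}, $Jx^{n,1}$ is then bounded in the Sobolev space $W^{\nu/2,2}(0,T)$. It converges to $z=JB^1$ in the sense of distributions, so $z\in W^{\nu/2,2}(0,T)$.

On the other hand $2(H-\gamma)\le\nu$. By \eqref{eq:kbar} and \eqref{eq:decomp}, the squared Sobolev seminorm of $z$ has infinite expectation. The Gaussian zero--one law and Fernique's theorem imply that it is almost surely infinite.
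\end{proof}

\subsection{Fractional Brownian motion beyond the Stratonovich regime}
Assume now that
\begin{equation}\label{eq:range}
0<\gamma<H,\qquad 2H-\gamma>\tfrac12 ,
\end{equation}
and fix $\theta$ with $(\frac12-H)\vee0<\theta<H-\gamma$.

\begin{lemma}\label{lem:mult}
For $g\in C^\theta([0,T])$ and $t,t'\in[0,T]$,
\[
\|(k_t-k_{t'})g\|_\cH\le C\|g\|_{C^\theta}|t-t'|^{H-\gamma}.
\]
\end{lemma}

\begin{proof}
Write $(k_t-k_{t'})g=fG$, with $f=\bar k_t-\bar k_{t'}$ and $G=g\one_{[0,T]}$. If $H\ge1/2$, the Hardy--Littlewood--Sobolev inequality gives $\|fG\|_\cH\le C\|g\|_\infty\|f\|_{L^{1/H}}$. By scaling, $\|f\|_{L^{1/H}}=C|t-t'|^{H-\gamma}$.

If $H<1/2$, put $a=\frac12-H<\theta$. Then $\|f\|_\cH^2=C\iint(f_u-f_v)^2|u-v|^{-1-2a}du\,dv$, and hence
\[
\|fG\|_\cH^2\le2\|g\|_\infty^2\|f\|_\cH^2+C\int f_u^2\int\frac{(G_u-G_v)^2}{|u-v|^{1+2a}}\,dv\,du .
\]
The inner integral is at most $C\|g\|^2_{C^\theta}(|u|^{-2a}+|u-T|^{-2a})$. Since $a<1/2$, the fractional Hardy inequality $\int f_u^2|u-u_0|^{-2a}du\le C\|f\|_\cH^2$ applies. We conclude with \eqref{eq:kbar}.
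\end{proof}

Let $g$ be a $C^\theta$ process independent of $B^i$. As in \cite{HTW3}, we define $\cI^ig(t)=B^i(k_tg)$ as a conditional Wiener integral. By Lemma~\ref{lem:mult} and Kolmogorov's criterion, it has a $C^\theta$ version. For distinct indices $i,j,l$ we may thus define
\begin{equation}\label{eq:layers}
z=\cI^i1,\qquad h^n=\cI^j(z^n)\quad(n\ge0),\qquad \cI^l\big(p(z,h^0,\dots,h^n)\big)_T,
\end{equation}
where $z^n$ is the $n$-th power of $z$ and $p$ is a monomial. The last variables are tree coordinates of the full signature, and no renormalization enters their definition.

\begin{theorem}\label{thm:rough}
Let $m\ge3$ and assume \eqref{eq:range}. Then the terminal values in \eqref{eq:layers}, taken over all distinct $i,j,l$, determine $(B_t)_{t\in[0,T]}$.
\end{theorem}

\begin{proof}
Fix $i,j,l$ and an integer $N>2/\theta$, and consider the curve $\Gamma=(z,h^0,\dots,h^{N-1})$.

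\smallskip\noindent
\emph{Step 1: $\Gamma$ is almost surely injective.}
Given $B^i$, the field $(h^n_t-h^n_{t'})_{n<N}$ is Gaussian. The linear combination given by a polynomial $p$ has variance $\|(k_t-k_{t'})p(z)\|_\cH^2$, which is continuous in $(t',t)$. For $t'<t$ it vanishes only if $p(z)=0$ on $(t',t)$. Since $z$ is nonconstant on every interval, this forces $p=0$. Lemma~\ref{lem:polar} now applies on each of the sets $\{t-t'\ge1/n\}$.

\smallskip\noindent
\emph{Step 2: The terminal values determine the set $\Gamma([0,T])$.}
We detect this set by integrating bump functions, in the spirit of \cite{LQ}. Let $O\subset\R^{N+1}$ be an open ball with rational center and radius, and let $\chi$ be smooth with $\{\chi\ne0\}=O$. Choose polynomials $p_n$ converging to $\chi$ in $C^1$ on compact sets. Then $p_n(\Gamma)\to\chi(\Gamma)$ in $C^\theta$. By Lemma~\ref{lem:mult}, $\cI^l(p_n(\Gamma))_T\to\cI^l(\chi(\Gamma))_T$ in probability, so this limit is determined.

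Given $(B^i,B^j)$, the limit is centered Gaussian with variance $\|k_T\chi(\Gamma)\|_\cH^2$. Almost surely, it is therefore nonzero exactly when $\Gamma$ meets $O$. These countably many events determine the compact set $\Gamma([0,T])$.

\smallskip\noindent
\emph{Step 3: The parametrization.}
For any paths $y$ and $\psi$ and any $\varepsilon\in(0,1)$,
\[
N_\delta(y+\psi)\le N_{(1-\varepsilon)\delta}(y)+\frac{\operatorname{Var}(\psi)}{\varepsilon\delta},
\]
where $\operatorname{Var}$ denotes total variation. Apply Lemma~\ref{lem:clock} to $\bar z$, and use this inequality in both directions together with \eqref{eq:decomp}. We obtain a sequence $\delta_n\to0$ such that almost surely
\[
\delta_n^{1/(H-\gamma)}N_{\delta_n}(z;t',t)\longrightarrow c\,(t-t')\qquad\text{for all }0<t'<t\le T .
\]
Two injective curves that start at $0$ and have the same image differ by an increasing homeomorphism $\phi$ of $[0,T]$. If both satisfy the last display, then $\phi(t)-\phi(t')=t-t'$, so $\phi$ is the identity. Hence $z$ is determined, and Abel's formula gives $B^i$. The index $i$ was arbitrary.
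\end{proof}

\subsection{Brownian motion}
Let $W$ be an $m$-dimensional Brownian motion and let $0<\gamma<1/2$. Following \cite{HTW3}, we interpret $\cI^ig(t)=\int_0^tk(t-s)g_s\,dW^i_s$ as an It\^o integral. This defines $P^W$ for every $P\in\mathcal P$.

\begin{theorem}\label{thm:bm}
For every $m\ge1$ and $0<\gamma<1/2$, the full Volterra signature $(P^W_T)_{P\in\mathcal P}$ determines $(W_t)_{t\in[0,T]}$.
\end{theorem}

\begin{proof}
The Burkholder--Davis--Gundy (BDG) inequality gives
\[
\|\cI^ig(t)\|_{L^p}^2\le C_p\int_0^tk(t-s)^2\|g_s\|_{L^p}^2\,ds .
\]
Hence $\cI^i$ is bounded on the predictable processes of $L^p([0,T]\times\Omega)$ for $p\ge2$. For large $p$, the map $g\mapsto\cI^ig(T)$ is also bounded from this space to $L^2(\Omega)$.

Let $\mathcal D$ be the set of processes that lie in the $L^p([0,T]\times\Omega)$-closure of $\{P^W\}$ for every finite $p$. It is an algebra, and it is stable under each $\cI^i$. For $g\in\mathcal D$, the signature determines $\cI^ig(T)$. We shall show that $\mathcal D$ contains a deterministic clock.

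Let $z=\cI^11$. The measure $\int_0^T\PP(z_t\in\cdot)\,dt$ has Gaussian tails, so polynomials are dense in its $L^p$ spaces. Thus $\one_A(z)\in\mathcal D$ for every interval $A$. Partition $\R$ into two half-lines and intervals of length $1/n$ covering $[-n,n)$. Call these cells $A_j$, and set
\[
Q^n=\sum_j\big(\cI^1\one_{A_j}(z)\big)^2\in\mathcal D .
\]
Fix $t$ and put $M^j_s=\int_0^sk_t(r)\one_{A_j}(z_r)\,dW^1_r$. It\^o's formula gives
\[
Q^n_t-\frac{t^{1-2\gamma}}{1-2\gamma}=2\int_0^t\sum_jM^j_s\one_{A_j}(z_s)\,k_t(s)\,dW^1_s .
\]
At each time only one term of the last sum is nonzero. The second moment of the right side is therefore at most $C(\sum_j\E|M^j_t|^4)^{1/2}$. By BDG,
\[
\sum_j\E|M^j_t|^4\le C\int_0^t\!\!\int_0^tk_t(r)^2k_t(r')^2\,\PP(z_r\text{ and }z_{r'}\text{ lie in the same cell})\,dr\,dr' .
\]
This tends to $0$, because $z_r\ne z_{r'}$ almost surely when $r\neq r'$. The Hilbert space version of BDG bounds $Q^n_t$ in every $L^p$, uniformly in $n$ and $t$. We conclude that $t\mapsto t^{1-2\gamma}$ belongs to $\mathcal D$.

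The signature therefore determines $\int_0^Tk(T-t)\,t^{n(1-2\gamma)}dW^i_t$ for all $n\ge0$ and all $i$. These integrands span a dense subspace of $L^2([0,T])$, which proves the claim.
\end{proof}

\subsection{Further extensions and concluding remarks}
Theorem~\ref{thm:det} settles the uniqueness problem for the full signature of H\"older signals satisfying \eqref{eq:alpha}. Theorems~\ref{thm:fbm} and~\ref{thm:bm} give reconstruction in the two regimes of \cite{HTW3}. For an fBm in dimension one under \eqref{eq:regime}, Theorem~\ref{thm:det} gives reconstruction from the full signature, since almost every path is active. Three questions are not answered here.

First, we do not classify the deterministic signals that share a \emph{linear} signature. Remark~\ref{rem:kelvin} shows that signals confined to a line can do so without being dilations of each other. We do not know whether this is the only obstruction.

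Second, the proof of Theorem~\ref{thm:fbm} needs the process $Y$, whose variance \eqref{eq:cov} has infinite expectation when $\gamma\ge2H-1$. Whether the linear It\^o signature determines a Brownian motion thus remains open.

Third, when $m\le2$, $H\neq1/2$ and $\gamma\ge2H-1$, Theorem~\ref{thm:rough} does not apply, and its proof would have to be carried out for renormalized trees. Renormalization destroys the positivity in \eqref{eq:energy}, so a deterministic theorem for general Volterra rough paths would also require a different argument.

\end{document}
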